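\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{booktabs,array}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Res}{Res}

\title[Frobenius and Symmetry]
{Frobenius and Symmetry in Supercongruences for Squares of Ap\'ery Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
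We prove that the sum of the squares of the first $p$ Ap\'ery numbers is
congruent modulo $p^5$ to the $p$th Fourier coefficient of
$\eta(\tau)^6\eta(3\tau)^6$. With an extra factor $2n+1$ in the summand, a
newform of weight four appears modulo $p^4$. These are two of eighteen
supercongruences that we establish for the twelve sporadic sequences of
Zagier and Almkvist--Zudilin. They extend the supercongruences of
Rodriguez-Villegas type, with their full depth, to sums that are not
hypergeometric. A single argument covers all cases. It computes a Frobenius
operator on a tensor square in two ways and compares the results at the
singular points of the differential equation.
\end{abstract}
\maketitle

\section{Introduction}

A truncated period of an algebraic family usually recovers a Frobenius
eigenvalue only modulo $p$. For certain hypergeometric series much more is
true. Rodriguez-Villegas predicted that fourteen truncated ${}_4F_3(1)$
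series agree modulo $p^3$ with coefficients of newforms of weight four, and
Long--Tu--Yui--Zudilin \cite{LTYZ} proved this in all cases. Roberts and
Rodriguez Villegas \cite{RRV} proposed that the exponent is a gap between
Hodge numbers, so that a newform of weight $k$ should give the modulus
$p^{k-1}$. The standard example in weight six is
$\sum_{n<p}(\frac12)_n^6/n!^6$. Mortenson conjectured a congruence modulo
$p^5$ for it, which Osburn--Straub--Zudilin \cite{OSZ} proved modulo $p^3$.
Long \cite{Long} showed that inserting the factor $4n+1$ produces $p$ times
a coefficient of weight four, modulo $p^4$. Li--Long--Tu \cite{LLT}
conjectured further congruences of this very-well-poised kind. Bao
\cite{Bao} recently proved two of them by reducing them to ${}_4F_3(1)$
sums.

These proofs use the fact that the summand is a quotient of gamma
functions, whose parameters can be moved $p$-adically. The explanation by
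Hodge numbers makes no reference to that fact, so one may ask whether the
phenomenon survives without it. The natural test case is the sequence of
Ap\'ery numbers
\[
A_n=\sum_{k=0}^n\binom nk^2\binom{n+k}k^2 .
\]
Beukers \cite{Beukers} and Stienstra--Beukers \cite{SB} related such
sequences to cusp forms modulo $p$. Ahlgren--Ono \cite{AO} reached the
modulus $p^2$ for the single term $A_{(p-1)/2}$ by passing to a
hypergeometric character sum. Pan \cite{Pan} proved a divisibility
conjecture of Z.-W.~Sun that includes $p\mid\sum_{n<p}(2n+1)A_n^2$.

We show here that supercongruences of full depth hold for the squares of the
Ap\'ery numbers, and for the squares of all twelve sporadic sequences of
Zagier and Almkvist--Zudilin. To our knowledge these congruences have not
been stated before.

Our tools are Dwork's operator $\psi$ (see \cite{Dwork}) and the Frobenius
structure on a modular elliptic surface, as described by Katz \cite{Katz}
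and Scholl \cite{Scholl}. The principle that each step in the Hodge
filtration costs a power of $p$ is Mazur's \cite{Mazur}. Beukers and
Vlasenko \cite{BV} use related expansions of the Cartier operator to obtain
supercongruences. The new step is the comparison on the tensor square. It
yields an analogue of the common-shift invariance that drives \cite{LTYZ}
and \cite{Bao}.

\section{Main Results and Modular Reduction}\label{sec:main}

Put $q=e^{2\pi i\tau}$ and $\eta_k=\eta(k\tau)$. We write $a_p(h)$ for the
coefficient of $q^p$ in a modular form $h$, and we name newforms by their
LMFDB labels.

\begin{theorem}\label{thm:apery}
For every prime $p\geq5$,
\[
\sum_{n=0}^{p-1}A_n^2\equiv a_p(\eta_1^6\eta_3^6)\pmod{p^5}
\]
and
\[
\sum_{n=0}^{p-1}(2n+1)A_n^2\equiv
p\,a_p(\eta_1^2\eta_2^2\eta_3^2\eta_6^2)\pmod{p^4}.
\]
\end{theorem}

For the general statement, let $(a,b,c)$ be one of the six triples in
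Table~\ref{tab:data} and put $C=a^2-4c$. Define $u_n$ and $v_n$ by
$u_0=v_0=1$, $u_{-1}=v_{-1}=0$, and
\begin{align*}
(n+1)^2u_{n+1}&=(an^2+an+b)u_n-cn^2u_{n-1},\\
(n+1)^3v_{n+1}&=-(2n+1)(an^2+an+a-2b)v_n-Cn^3v_{n-1}.
\end{align*}
Up to factors $(-1)^n$, the $u_n$ are Zagier's six sporadic sequences
\cite{Zagier} and the $v_n$ are the six sequences of Almkvist--Zudilin; see
\cite{AvSZ}. The table attaches to each triple a group $\Gamma$, a newform
$f$ of weight four and a newform $g$ of weight six.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\toprule
$(a,b,c)$&$\Gamma$&$x$&$f$&$g$\\ \midrule
$(7,2,-8)$&$\Gamma_1(6)$&$\eta_1^3\eta_6^9/\eta_2^3\eta_3^9$
 &$\eta_1^2\eta_2^2\eta_3^2\eta_6^2$&$\eta_1^6\eta_3^6$\\
$(10,3,9)$&$\Gamma_1(6)$&$\eta_1^4\eta_6^8/\eta_2^8\eta_3^4$
 &$\eta_1^2\eta_2^2\eta_3^2\eta_6^2$&$f_{6.6.a.a}$\\
$(-17,-6,72)$&$\Gamma_1(6)$&$\eta_2\eta_6^5/\eta_1^5\eta_3$
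 &$\eta_1^2\eta_2^2\eta_3^2\eta_6^2$&$\eta_1^6\eta_3^6$\\
$(11,3,-1)$&$\Gamma_1(5)$&$q\prod_{n\ge1}(1-q^n)^{5(\frac n5)}$
 &$\eta_1^4\eta_5^4$&$f_{5.6.a.a}$\\
$(12,4,32)$&$\Gamma_0(8)\cap\Gamma_1(4)$&$\eta_1^4\eta_4^2\eta_8^4/\eta_2^{10}$
 &$\eta_2^4\eta_4^4$&$\eta_2^{12}$\\
$(-9,-3,27)$&$\Gamma_0(9)\cap\Gamma_1(3)$&$\eta_9^3/\eta_1^3$
 &$\eta_3^8$&$\eta_1^6\eta_3^6$\\ \bottomrule
\end{tabular}
\medskip
\caption{The six data.}\label{tab:data}
\end{table}

\begin{theorem}\label{thm:main}
Let $p$ be a prime not dividing the level of $\Gamma$, and let $N\geq1$.

If $p\geq5$, then $u_{p-1}\equiv\chi\pmod p$ for a sign $\chi=\pm1$, and
\begin{equation}\label{eq:main1}
\sum_{n=0}^{pN-1}\frac{u_n^2}{c^n}
\equiv\chi\,a_p(f)\sum_{n=0}^{N-1}\frac{u_n^2}{c^n}\pmod{p^3}.
\end{equation}

If $p\geq7$, then $v_{p-1}\equiv\chi'\pmod p$ for a sign $\chi'=\pm1$, and
\begin{align}
\sum_{n=0}^{pN-1}\frac{v_n^2}{C^n}
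&\equiv\chi'a_p(g)\sum_{n=0}^{N-1}\frac{v_n^2}{C^n}\pmod{p^5},
\label{eq:main2}\\
\sum_{n=0}^{pN-1}(2n+1)\frac{v_n^2}{C^n}
&\equiv\chi'p\,a_p(f)\sum_{n=0}^{N-1}(2n+1)\frac{v_n^2}{C^n}\pmod{p^4}.
\label{eq:main3}
\end{align}
\end{theorem}

The prime $p$ need not be ordinary for $f$ or $g$. When $N=1$ the sums on
the right equal $1$. For example, the first triple gives the Franel numbers
$u_n=\sum_k\binom nk^3$, for which $\chi=1$. Together with
Theorem~\ref{thm:apery} this yields
\[
\sum_{n=0}^{p-1}(2n+1)A_n^2\equiv
p\sum_{n=0}^{p-1}\frac1{(-8)^n}\Biggl(\sum_{k=0}^n\binom nk^3\Biggr)^2
\pmod{p^4},
\]
a counterpart of Bao's congruence between ${}_7F_6(1)$ and ${}_4F_3(1)$
truncations.

We recall the modular parametrization of these sequences
\cite{Zagier,CC}. Each $\Gamma$ is the group of one of Beauville's
semistable elliptic surfaces over $\mathbb P^1$ with four singular fibres
\cite{Beauville}. The function $x\in q+q^2\mathbb Z[[q]]$ is a Hauptmodul.
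The cusps are $x=0$, $x=\infty$ and the two zeros of
\[
\Delta=1-ax+cx^2 .
\]
The series $y=\sum u_nx^n\in\mathbb Z[[q]]$ is a modular form of weight one.
Its only zero is a simple one at $x=\infty$, and $q\,dx/dq=x\Delta y^2$. The
Clausen-type formula of \cite{AvSZ} reads
\[
\Delta y^2=\sum_{n\geq0}v_n(x/\Delta)^n .
\]

It follows that $S_4(\Gamma)$ is spanned by $x\Delta y^4$, so this form is
$f$. Likewise $S_6(\Gamma)$ has the basis $x^iy^2f$ with $i=0,1,2$, so its
elements are determined by their first three coefficients. Put
$F=(1-cx^2)y^2f$. For the six rows of the table, the coefficients of $q^2$
and $q^3$ in $F$ are
\[
(2,9),\quad(4,-9),\quad(-14,9),\quad(2,-4),\quad(8,-12),\quad(-6,-18).
\]
Hence $F$ equals, respectively,
\[
g(\tau)+8g(2\tau),\quad g,\quad g(\tau)-8g(2\tau),\quad g,\quad
g(\tau)+8g(2\tau),\quad g(\tau)-27g(3\tau).
\]
In every case $a_p(F)=a_p(g)$ for $p\geq5$.

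To treat both sequences together, let $d\in\{2,3\}$ and $m=d-1$, and set
\[
\begin{array}{c|ccccc}
&w_n&s&Y&B&D\\ \hline
d=2&u_n&x&y&c&1-as+cs^2\\
d=3&v_n&x/\Delta&\Delta y^2&C&1+2as+Cs^2
\end{array}
\]
Thus $Y=\sum w_ns^n$. With $\theta=s\,d/ds$, the functions $Y(\log q)^i$ for
$0\leq i\leq m$ are annihilated by
\begin{equation}\label{eq:L}
L=\theta^d-sQ(\theta)+Bs^2(\theta+1)^d
=D\theta^d+\tfrac d2(\theta D)\theta^{d-1}+\cdots .
\end{equation}
Here $Q(n)$ is the coefficient of $w_n$ in the recurrence, and
$Q(-1-n)=(-1)^dQ(n)$.

For $d=3$, the map $x\mapsto s$ is a double cover with deck transformation
$x\mapsto1/(cx)$. We have
\[
\sqrt D=\frac{1-cx^2}{\Delta},\qquad \frac{ds}s=\sqrt D\,\frac{dx}x,
\]
and the deck transformation changes the sign of $\sqrt D$. These formulas
give
\begin{equation}\label{eq:forms}
Y^2q\frac{ds}{dq}=\begin{cases}f,&d=2,\\ F,&d=3,\end{cases}
\qquad\qquad
\frac{Y}{\sqrt D}\,q\frac{ds}{dq}=f\quad(d=3).
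\end{equation}

Summing over $n<N$, we see that it suffices to find a sign
$\chi\equiv w_{p-1}\pmod p$ such that, for all $n\geq0$,
\begin{equation}\label{eq:block1}
\sum_{j=0}^{p-1}\frac{w_{pn+j}^2}{B^{pn+j}}
\equiv\chi\,a_p\Bigl(Y^2q\frac{ds}{dq}\Bigr)\frac{w_n^2}{B^n}
\pmod{p^{2d-1}},
\end{equation}
and, when $d=3$,
\begin{equation}\label{eq:block2}
\sum_{j=0}^{p-1}(2pn+2j+1)\frac{w_{pn+j}^2}{B^{pn+j}}
\equiv\chi\,p\,a_p(f)\,(2n+1)\frac{w_n^2}{B^n}\pmod{p^4}.
\end{equation}

\section{The Frobenius Operator}

From now on $p\geq2d+1$ is a fixed prime not dividing the level. Then $c$
and $C$ are $p$-adic units, so $D$ has two distinct nonzero roots modulo
$p$. Moreover,
\begin{equation}\label{eq:factorial}
p^i/i!\in p^k\Zp\qquad\text{whenever } i\geq k\text{ and }k\leq2d-1.
\end{equation}

\subsection{The operator on series}
Let $R$ and $\cK$ be the $p$-adic completions of $\Zp[s,1/(sD)]$ and
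$\Zp((s))=\Zp((q))$. The inclusion $R\subset\cK$ remains injective modulo
every power of $p$. Choose $\kappa\in1+p\Zp$ with $\kappa^2=B^{p-1}$, and
let $\sigma_0$ be the Frobenius lift
\[
\sigma_0(s)=\kappa s^p .
\]
With this choice $\sigma_0$ commutes with $s\mapsto1/(Bs)$. For $d=3$ it
extends uniquely to the \'etale extension $R[\sqrt D]$, and the extension
commutes with the deck transformation.

For $1\leq r<p$ put
\[
\cS_r=q^\eps\,\cK[\eps]/(\eps^{r+1}),
\qquad \theta q^\eps=\eps\,\frac{\theta q}q\,q^\eps .
\]
Note that $\theta q/q\in1+s\Zp[[s]]$. If $\sigma$ is any Frobenius lift on
$\cK$, let $T_\sigma$ be the trace of $\sigma$ on differential forms,
written in the basis $ds/s$. It is characterized by
\[
\Res\ \sigma(h_1)\,h_2\,\frac{ds}s=\Res\ h_1\,T_\sigma(h_2)\,\frac{ds}s .
\]
Since $q^p/\sigma(q)\in1+p\cK$, we may define $\psi_\sigma$ on $\cS_r$ by
\begin{equation}\label{eq:psi}
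\psi_\sigma\bigl(q^\eps h(\eps)\bigr)
=q^\eps\,T_\sigma\Bigl(h(p\eps)\bigl(q^p/\sigma(q)\bigr)^\eps\Bigr).
\end{equation}
We write $\psi=\psi_{\sigma_0}$. In this case
$T_{\sigma_0}\bigl(\sum h_ns^n\bigr)=\sum\kappa^{-n}h_{pn}s^n$.

Formula \eqref{eq:psi} says that
\[
\Res\ h\,\psi_\sigma(v)\,\frac{ds}s
=\Res\ \sigma(h)\,v|_{\eps\mapsto p\eps}\,\frac{ds}s
\qquad\text{for }h\in q^{-\eps}\cK[\eps],
\]
and $\theta$ is skew-adjoint for this pairing. Taking adjoints therefore
gives
\begin{equation}\label{eq:rules}
\psi(\kappa s^pv)=s\,\psi(v),\qquad \psi\theta=p\theta\psi .
\end{equation}
In the same way, put $\ell=\log\bigl(\sigma_0(s)/\sigma(s)\bigr)\in p\cK$.
The adjoint of Taylor's formula
$\sigma_0(h)=\sum_i\ell^i\sigma(\theta^ih)/i!$ is
\begin{equation}\label{eq:change}
\psi(v)=\sum_{i\geq0}\frac{(-\theta)^i}{i!}\,\psi_\sigma(\ell^iv).
\end{equation}

We also let $\psi$ act on $\cS_m\otimes_{\cK}\cS_m$, using \eqref{eq:psi}
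with $h(p\eps_1,p\eps_2)$ and the exponent $\eps_1+\eps_2$. Sorting powers
of $s$ by their residues modulo $p$, we obtain
\begin{equation}\label{eq:product}
\psi(v\otimes v')=\sum_{j\bmod p}\psi(s^{-j}v)\otimes\psi(s^jv').
\end{equation}

\subsection{The geometric input}
Let $X$ be the compactified modular curve of $\Gamma$ over $\Zp$, in the
model where the cusp $i\infty$ is rational and carries the Tate curve. By
the $q$-expansion principle, the description of $x$, $y$ and the cusps in
Section~\ref{sec:main} is valid over $\Zp$. Let $\cH$ be the de Rham bundle
of the universal curve, with its logarithmic connection and Hodge
filtration. We use three standard facts; see \cite[Appendices~1
and~2]{Katz} and \cite{Scholl}.

\begin{enumerate}
\item[(G1)] Expansion at $i\infty$ is a horizontal isomorphism
$\Sym^r\cH\otimes\cK\cong\cS_r$. It sends a modular form $G$ of weight $r$,
viewed as a section of $\Fil^r$, to $Gq^\eps$.

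\item[(G2)] The Kodaira--Spencer map is an isomorphism. Hence the connection
induces isomorphisms
$\operatorname{gr}^{i+1}\Sym^r\cH\cong
\operatorname{gr}^i\Sym^r\cH\otimes\Omega^1_X(\log\text{cusps})$
for $0\leq i<r$.

\item[(G3)] Let $U\subset X$ be affine. Its $p$-adic completion has
Frobenius lifts $\sigma$ that pull back the cuspidal divisor to $p$ times
itself. For each of them there is a horizontal map
$\Phi_\sigma\colon\cH\to\sigma^*\cH$, equal to $p$ times the inverse of
the crystalline Frobenius. Its image lies in $\sigma^*(\Fil^1+p\cH)$. The
maps for different lifts correspond under the Taylor isomorphisms of the
connection. On the Tate curve with $\sigma(q)=q^p$, the map $\Phi_\sigma$
fixes the canonical differential and multiplies its derivative under
$q\,d/dq$ by $p$.
\end{enumerate}

We keep the name $\Phi_\sigma$ for the induced map on $\Sym^r\cH$. By the
last two statements in (G3), it acts on $\cS_r$ by
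$h(\eps)\mapsto h(p\eps)(q^p/\sigma(q))^\eps$. Thus $\psi_\sigma$ is the
expansion at $i\infty$ of the globally defined operator that applies
$\Phi_\sigma$ to $v\,ds/s$ and then takes the trace.

\section{The Reflection Symmetry}

Put
\[
\om=Yq^\eps\in\cS_m,\qquad \om^*=s\om,\qquad
V=\bigoplus_{i=0}^{m}R\,\theta^i\om .
\]
The element $\theta^i\om$ has degree $i$ in $\eps$, with a unit as leading
coefficient. Hence $V\otimes_R\cK=\cS_m$, and congruences between elements
of $V$ may be checked in $\cS_m$. Since $L\om=0$, the module $V$ is the
differential module defined by $L$. By (G2), $V$ is the module of sections
of $\cH$ over $R$ when $d=2$. When $d=3$, the module $V\otimes_RR[\sqrt D]$
is that of sections of $\Sym^2\cH$.

For a differential operator $\cP$, let $\cP^\iota$ be its image under
$s\mapsto1/(Bs)$, $\theta\mapsto-\theta$. The symmetry of $Q$ gives
$L^\iota s=(-1)^d(Bs)^{-1}L$. We may therefore define a semilinear
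horizontal map $\iota\colon V\to V$ by
\[
\iota(\cP\om)=\cP^\iota\om^* .
\]
It satisfies $\iota\om^*=B^{-1}\om$ and $\iota^2=B^{-1}$.

\begin{lemma}\label{lem:scalar}
Every horizontal endomorphism of $V[1/p]$ is a scalar.
\end{lemma}

\begin{proof}
Extend the endomorphism to $\cS_m[1/p]$, and let $\sum_nE_nq^n$ be its
matrix in the basis $\eps^iq^\eps$. Horizontality means that
$(n+\operatorname{ad}\eps)E_n=0$ for all $n$. Since $\operatorname{ad}\eps$
is nilpotent, $E_n=0$ for $n\neq0$. The matrix $E_0$ commutes with $\eps$,
so it is a polynomial in $\eps$.

Suppose that $E_0$ is not a scalar. Subtracting its constant term and
squaring if necessary, we find that multiplication by $\eps^m$ preserves
$V[1/p]$; here we use $m\leq2$. Write
$\eps^m\om=\sum_{i\le m}h_i\theta^i\om$ with $h_i\in R[1/p]$. The
coefficient of $\eps^m$ gives $h_m=(q/\theta q)^m$. This is a unit of
$\cK$, so it belongs to $R$.

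Now $q/\theta q=(q/s)\,ds/dq$ has weight two. A nonzero form of weight $2m$
therefore has the same expansion modulo $p$ as a rational function of $x$.
The $q$-expansion of a nonzero form modulo $p$ determines its weight modulo
$p-1$ \cite[\S4.4]{Katz}. Hence $p-1$ divides $2m$, contrary to
$p\geq2m+3$.
\end{proof}

\begin{proposition}\label{prop:symmetry}
The operator $\psi$ preserves $V$, and $\psi\iota=\chi\,\iota\psi$ for a
sign $\chi=\pm1$.

If $d=3$ and $r\in\{2,4\}$, then the sections of $\Sym^r\cH$ over
$R[\sqrt D]$ carry an involution $\delta$ that lies over
$\sqrt D\mapsto-\sqrt D$, fixes $Y^{r/2}q^\eps$, and commutes with $\theta$
and $\psi$.
\end{proposition}

\begin{proof}
Write $\Phi=\Phi_{\sigma_0}$, and assume first that $\Phi$ maps $V$ into
$\sigma_0^*V$. This holds for $d=2$ by (G3). Then $\psi$ preserves $V$.
Since $\sigma_0$ commutes with $s\mapsto1/(Bs)$, the map
$\iota^{-1}\Phi\iota$ is another horizontal map $V\to\sigma_0^*V$. By
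Lemma~\ref{lem:scalar} it equals $\chi\Phi$ for a scalar $\chi$, and
$\chi^2=1$ because $\iota^2$ is a scalar. The trace $T_{\sigma_0}$ commutes
with $s\mapsto1/(Bs)$ on $R$. This proves the first assertion under our
assumption.

Now let $d=3$, and let $\iota_2$ be the reflection of $\cH$ belonging to
$d=2$. It lies over the deck transformation $x\mapsto1/(cx)$ and sends $y$
to $xy$. For even $r$, the map
\[
\delta=c^{r/2}\Sym^r\iota_2
\]
is a horizontal involution. It fixes $(\Delta y^2)^{r/2}=Y^{r/2}$, because
$\Delta(1/(cx))=\Delta(x)/(cx^2)$. The sign found for $d=2$ disappears in an
even symmetric power, so $\delta$ commutes with the Frobenius structure.
By the Taylor isomorphisms this remains true for every lift that commutes
with the deck transformation, in particular for $\sigma_0$. Since $ds/s$ is
invariant, $\delta$ commutes with $\theta$ and $\psi$.

Finally, $V$ is the fixed module of $\delta$ for $r=2$. Hence
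$\Phi(V)\subset\sigma_0^*V$, and the first paragraph applies to $d=3$ as
well.
\end{proof}

By \eqref{eq:product} and $\chi^2=1$, the operator $\psi$ preserves
$V\otimes_RV$ and commutes there with $\iota\otimes\iota$.

\section{A One-Sided Expansion}

We next show that $\psi$ acts on certain modular forms as a differential
operator in which every derivative carries a factor $p$. Define
\[
\cD^+=\sum_{i\geq0}\Zp[s]\,(p\theta)^i,\qquad
\cD^-=\sum_{i\geq0}\Zp[s^{-1}]\,(p\theta)^i .
\]
Both are rings and are stable under conjugation by $s$. The map
$\cP\mapsto\cP^\iota$ interchanges them. Modulo $p^k$ their elements have
order less than $k$.

\begin{proposition}\label{prop:onesided}
Let $(r,G)$ be $(m,Y)$ or $(2m,Y^2)$, or let $d=3$ and
$(r,G)=(2,Y/\sqrt D)$. For $0\leq j<p$ there is $\cP\in\cD^+$ such that
\[
\psi(s^{-j}Gq^\eps)\equiv\cP(Gq^\eps)\pmod{p^{2d-1}\cS_r}.
\]
\end{proposition}

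\begin{proof}
Let $U\subset X$ be the complement of the poles of $s$, and let $\Omega$ be
the sheaf of differentials on $U$ with at most simple poles along $s=0$.
For $0\leq l\leq r$, let $M_l\subset\cS_r$ consist of those $v$ for which
$v\,ds/s$ is a section of $\Fil^{r-l}\Sym^r\cH\otimes\Omega$ over the
completion of $U$.

We first describe $M_0$. If $d=2$, then $y$ generates $\Fil^1\cH$ and
$ds/s$ generates $\Omega$ on $U$. If $d=3$, then $Y$ generates
$\Fil^2\Sym^2\cH$ and $dx/x$ generates $\Omega$, while the coordinate ring
of $U$ is $\Zp[s,\sqrt D]$. Writing $\Zp\langle s\rangle$ for the completion
of $\Zp[s]$, we get
\begin{equation}\label{eq:M0}
M_0=\begin{cases}
\Zp\langle s\rangle\,Y^rq^\eps,&d=2,\\[1mm]
\Zp\langle s\rangle\,Y^{r/2}q^\eps\oplus
\Zp\langle s\rangle\,D^{-1/2}Y^{r/2}q^\eps,&d=3.
\end{cases}
\end{equation}
For $d=3$ the two summands are the eigenspaces of $\delta$.

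Next let $v\in M_l$ with $l\geq1$. By (G2) there is a section $\xi$ of
$\Fil^{r-l+1}$, vanishing at the cusps of $U$ where $s\neq0$, such that
$v-\theta\xi\in M_{l-1}$. Since also $\xi\in M_{l-1}$, induction gives
\begin{equation}\label{eq:Ml}
M_l\subset M_0+\theta M_0+\dots+\theta^lM_0 .
\end{equation}

Choose a lift $\sigma$ on the completion of $U$ as in (G3). The divisor of
$s$ is supported on the cusps, so $\sigma(s)/s^p$ is a unit on this
completion and is congruent to $1$ modulo $p$. Hence the function $\ell$ in
\eqref{eq:change} is $p$ times a regular function.

If $\beta$ is a section of $\Omega$ and $j<p$, then $\sigma(s)s^{-j}\beta$
is a regular differential, and so is its trace. Thus the trace of
$s^{-j}\beta$ is a section of $\Omega$. By (G3), the image of $\Phi_\sigma$
on $\Sym^r\cH$ lies in $\sum_lp^l\sigma^*\Fil^{r-l}$. Consequently
\[
\psi_\sigma(\ell^is^{-j}M_0)\subset p^i\sum_{l=0}^rp^lM_l .
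\]
Together with \eqref{eq:change}, \eqref{eq:factorial} and \eqref{eq:Ml},
this shows that
\[
\psi(s^{-j}M_0)\subset\sum_{i=0}^{2d-2}(p\theta)^iM_0+p^{2d-1}\cS_r .
\]
For $d=2$ the proposition now follows from \eqref{eq:M0}. For $d=3$ the
resulting congruence is one between sections over $R[\sqrt D]$. We project
it onto the $\delta$-eigenspace containing $Gq^\eps$, which is permitted by
Proposition~\ref{prop:symmetry}, and apply \eqref{eq:M0} again.
\end{proof}

\section{A Lucas Congruence Modulo $p^{2d-1}$}

The reflection turns Proposition~\ref{prop:onesided} into a second
expansion, with coefficients in $\Zp[s^{-1}]$. Comparing the two leaves only
two powers of $s$. For $0\leq j<p$ put
\[
K_j=\psi(s^{-j}\om).
\]
Since $\iota(s^{-j}\om)=B^js^j\om^*$, Proposition~\ref{prop:symmetry} and
\eqref{eq:rules} give
\begin{equation}\label{eq:reflectK}
\iota K_j=\chi B^j\,\psi(s^j\om^*)=\chi B^j\kappa^{-1}s\,K_{p-1-j}.
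\end{equation}

\begin{lemma}\label{lem:division}
Let $\Lambda=(\mathbb Z/p^{2d-1})[s,s^{-1}]$. If an operator of order at
most $2d-2$ over $\Lambda$ annihilates $\om$ modulo $p^{2d-1}$, then it
equals $\cQ L$ for an operator $\cQ$ over $\Lambda$.
\end{lemma}

\begin{proof}
Divide by $L$ over $\Lambda[1/D]$. The remainder has order less than $d$
and annihilates $\om$, so it vanishes. We must show that the quotient $\cQ$
has coefficients in $\Lambda$. Put $D'=\theta D$. Then $D$ and $D'$ generate
the unit ideal of $\Lambda$, so any $h$ with $hD,hD'\in\Lambda$ lies in
$\Lambda$.

If $d=2$, then $\cQ=h_0$. The two leading coefficients of $\cQ L$ are $h_0D$
and $h_0D'$, and we are done.

If $d=3$, then $\cQ=h_1\theta+h_0$. By \eqref{eq:L}, the three leading
coefficients of $\cQ L$ are
\[
h_1D,\qquad \tfrac52h_1D'+h_0D,\qquad \lambda h_1+\tfrac32h_0D'
\]
for some $\lambda\in\Lambda$, and all three lie in $\Lambda$. Recall that
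$p\geq7$. Multiplying the last two by $D$ shows that $h_0D^2$ and $h_0DD'$
lie in $\Lambda$, so $h_0D\in\Lambda$. The first two coefficients then give
$h_1\in\Lambda$. The third gives $h_0D'\in\Lambda$, and hence
$h_0\in\Lambda$.
\end{proof}

\begin{proposition}\label{prop:lucas}
For $0\leq j<p$ there are polynomials $P_j(t)\in\Zp[pt]$ and
$R_j(t)\in(pt)^d\Zp[pt]$ such that
\begin{equation}\label{eq:K}
K_j\equiv P_j(\theta)\om+R_j(\theta)\om^*\pmod{p^{2d-1}}.
\end{equation}
Consequently, for all $n\geq0$,
\begin{equation}\label{eq:lucas}
\kappa^{-n}w_{pn+j}\equiv P_j(n)w_n+R_j(n)w_{n-1}\pmod{p^{2d-1}}.
\end{equation}
Moreover, $w_{p-1}\equiv\chi\pmod p$.
\end{proposition}

\begin{proof}
We work modulo $p^{2d-1}$. Proposition~\ref{prop:onesided} gives
$K_j\equiv\cP^+\om$ with $\cP^+\in\cD^+$. By \eqref{eq:reflectK}, $K_j$ is
also a unit times $s^{-1}\iota K_{p-1-j}$. Applying the same proposition to
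$K_{p-1-j}$, we obtain $K_j\equiv\cP^-\om$ with $\cP^-\in\cD^-$.

By Lemma~\ref{lem:division}, $\cP^+-\cP^-=\cQ L$, where the coefficients of
$\cQ$ are Laurent polynomials. The coefficient of $\theta^i$ on the left is
divisible by $p^i$. The division algorithm therefore shows that the
coefficient of $\theta^i$ in $\cQ$ is divisible by $p^{d+i}$.

Write $\cQ=\cQ_++\cQ_-$, where $\cQ_+$ contains the nonnegative powers of
$s$ and $\cQ_-$ the negative ones. Then
\[
\cP^+-\cQ_+L=\cP^-+\cQ_-L .
\]
The left side lies in $\cD^+$. The right side contains no power $s^k$ with
$k>1$. Its part of degree one in $s$ is the product of the $s^{-1}$ term of
$\cQ_-$ with $Bs^2(\theta+1)^d$. Since $s(\theta+1)^d=\theta^ds$, the common
value has the form $P_j(\theta)+R_j(\theta)s$ with $P_j$ and $R_j$ as
stated. This proves \eqref{eq:K}.

Setting $\eps=0$ and taking the coefficient of $s^n$ gives
\eqref{eq:lucas}. In particular $K_j\equiv w_j\om\pmod p$, and the case
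$j=0$ of \eqref{eq:reflectK} gives $1\equiv\chi w_{p-1}\pmod p$.
\end{proof}

\section{The Fourier Coefficients}

We now compute $\psi$ on two elements of $V\otimes V$ without using
\eqref{eq:product}. Let $\theta_1$ and $\theta_2$ denote differentiation of
the first and second factor of a displayed tensor, so that
$\theta=\theta_1+\theta_2$. Put
\[
\Xi=\om\otimes\om^*,\qquad
\Xi'=(\theta_1-\theta_2+1)(\om\otimes\om^*)
=s(\theta\om\otimes\om-\om\otimes\theta\om).
\]
The second element is needed only for $d=3$. The map $\iota\otimes\iota$
multiplies $\Xi$ by $B^{-1}$ and $\Xi'$ by $-B^{-1}$.

\begin{proposition}\label{prop:gap}
There is a polynomial $P$ over $\Zp$ of degree at most $2d-2$ such that
\[
\psi(\Xi)\equiv P(\theta)\Xi,\qquad
P(0)\equiv a_p\Bigl(Y^2q\frac{ds}{dq}\Bigr)\pmod{p^{2d-1}}.
\]
If $d=3$, there is also a polynomial $\widetilde P$ over $\Zp$ of degree at
most $2$ such that
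\[
\psi(\Xi')\equiv p\widetilde P(\theta)\Xi'\pmod{p^4},\qquad
\widetilde P(0)\equiv a_p(f)\pmod{p^3}.
\]
\end{proposition}

\begin{proof}
For $\Xi$, take $(r,G)=(2m,Y^2)$. The substitution $\eps=\eps_1+\eps_2$
embeds $\cS_r$ as a direct summand of the $\cK$-module
$\cS_m\otimes\cS_m$. It commutes with $\theta$ and $\psi$, and it sends
$\xi=sGq^\eps$ to $\Xi$.

For $\Xi'$, take $(r,G)=(2,Y/\sqrt D)$ and follow the same substitution by
multiplication by $\eps_1-\eps_2$. Modulo $(\eps_1^3,\eps_2^3)$ we have
\[
(\eps_1-\eps_2)(\eps_1+\eps_2)^2=\eps_1^2\eps_2-\eps_1\eps_2^2,\qquad
(\eps_1-\eps_2)(\eps_1+\eps_2)^3=0,
\]
so $\cS_2$ is again embedded as a direct summand. This embedding commutes
with $\theta$, and $\psi$ on the image corresponds to $p\psi$ on $\cS_2$.
Since $\theta q/q=1/(Y\sqrt D)$, it sends $\xi=sGq^\eps$ to $\Xi'$.

In both cases $\psi(\xi)=\kappa^{-1}s\,\psi(s^{1-p}Gq^\eps)$ by
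\eqref{eq:rules}. Proposition~\ref{prop:onesided} gives
\[
\psi(\xi)\equiv\cP\xi\pmod{p^{r+1}}
\]
with $\cP\in\cD^+$ of order at most $r$. Transfer this congruence to
$V\otimes V$ and apply $\iota\otimes\iota$. That map commutes with $\psi$
and has $\Xi$ and $\Xi'$ as eigenvectors, so we also get
$\psi(\xi)\equiv\cP^\iota\xi\pmod{p^{r+1}}$.

The elements $\xi,\theta\xi,\dots,\theta^r\xi$ form a $\cK$-basis of
$\cS_r$. Therefore $\cP\equiv\cP^\iota\pmod{p^{r+1}}$. The coefficients of
$\cP$ are thus polynomials both in $s$ and in $s^{-1}$, and so they are
constant. We conclude that
\begin{equation}\label{eq:constant}
\psi(\xi)\equiv\Pi(\theta)\xi\pmod{p^{r+1}}
\end{equation}
for a polynomial $\Pi$ over $\Zp$ of degree at most $r$.

To find $\Pi(0)$, compare the coefficients of $sq^\eps$ in
\eqref{eq:constant}. We have $G=1+O(s)$ and
$\sigma_0(q)=\kappa s^p(1+O(s^p))$. Hence \eqref{eq:psi} gives
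\[
\Pi(1+\eps)\equiv E(\eps):=\kappa^{-1-\eps}\,[s^{p-1}]\,G\,(q/s)^{p\eps}
\pmod{(p^{r+1},\eps^{r+1})}.
\]
The coefficients of $\log(q/s)$ up to $s^{p-1}$ lie in $\Zp$. Thus the
coefficient of $\eps^i$ in the power series $E$ lies in $(p^i/i!)\Zp$. By
\eqref{eq:factorial}, $E$ is congruent modulo $p^{r+1}$ to a polynomial of
degree at most $r$. We may therefore drop $\eps^{r+1}$ from the modulus and
put $\eps=-1$. This gives
\[
\Pi(0)\equiv[s^{p-1}]\,G\,(s/q)^p=\Res\ Gq^{-p}\,ds
=a_p\Bigl(G\,q\frac{ds}{dq}\Bigr)\pmod{p^{r+1}}.
\]
In view of \eqref{eq:forms}, both assertions follow.
\end{proof}

The Hodge gap enters this proof through the rank of $\cS_r$. The element
$\xi$ satisfies no differential equation of order at most $r$, so the
operator $\cP$ is unique modulo $p^{r+1}$.

\section{Independence at the Singular Points}

It remains to show that the two computations of $\psi(\Xi)$ can be compared
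term by term.

\begin{lemma}\label{lem:independent}
Let $(i,j)$ range over the pairs of nonnegative integers with
$i+j\leq2d-2$. The elements
\[
\theta^i\om\otimes\theta^j\om^*,\qquad
\theta^i\om^*\otimes\theta^j\om^*\quad(i\geq d),\qquad
\theta^i\om\otimes\theta^j\om\quad(j\geq d)
\]
of $V\otimes_RV$ are linearly independent over $\mathbb Z/p^k$ modulo
$p^k$, for every $k\geq1$.
\end{lemma}

\begin{proof}
The module has no $p$-torsion, so we may take $k=1$. Let
$\alpha\in\overline{\mathbb F}_p$ be a root of $D$, put $t=s/\alpha-1$, and
extend scalars to $\overline{\mathbb F}_p((t))$. For $i\leq m$, give
$t^e\theta^i\om$ the weight $e-i$. Give a tensor the sum of the weights of
its factors. The leading term of an element is its part of least weight.

By \eqref{eq:L}, the leading term of $\theta^d\om$ is
$-\frac d2t^{-1}\theta^m\om$. Hence $\theta$ lowers weights by at most one.
By induction, for $0\leq e\leq m$ the leading term of $\theta^{m+e}\om$ is
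\[
(-1)^e\,\frac d2\Bigl(\frac d2+1\Bigr)\cdots\Bigl(\frac d2+e-1\Bigr)\,
t^{-e}\theta^m\om .
\]
The constant is nonzero because $p\geq2d+1$. Also, the leading term of
$\theta^i\om^*=s(\theta+1)^i\om$ is $\alpha$ times that of $\theta^i\om$.

It follows that each listed element has a leading term of weight $-i-j$,
which is a nonzero multiple of
\[
\theta^{\min(i,m)}\om\otimes\theta^{\min(j,m)}\om .
\]
For a fixed value of $i+j\leq2m$, different pairs $(i,j)$ give different
basis vectors here.

Suppose there is a nontrivial relation over $\mathbb F_p$, with coefficients
$\lambda_{ij}$, $\mu_{ij}$, $\nu_{ij}$ for the three types of element. Let
$n$ be the largest value of $i+j$ that occurs with a nonzero coefficient.
For $i+j=n$, the terms of weight $-n$ give
\[
\begin{cases}
\lambda_{ij}\alpha+\mu_{ij}\alpha^2=0,&i\geq d,\\
\lambda_{ij}\alpha+\nu_{ij}=0,&j\geq d,\\
\lambda_{ij}\alpha=0,&i,j<d.
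\end{cases}
\]
These equations hold for both roots $\alpha$ of $D$, which are distinct and
nonzero. All coefficients with $i+j=n$ therefore vanish, a contradiction.
\end{proof}

\section{Completion of the Proof}

By \eqref{eq:product} and \eqref{eq:reflectK},
\[
\psi(\Xi)=\chi\sum_{j=0}^{p-1}B^{-j}K_j\otimes\iota K_j .
\]
Insert \eqref{eq:K} and its reflection
\[
\iota K_j\equiv P_j(-\theta)\om^*+B^{-1}R_j(-\theta)\om\pmod{p^{2d-1}}.
\]
The product of the two terms containing $R_j$ is divisible by $p^{2d}$.
Every remaining term of total order greater than $2d-2$ is divisible by
$p^{2d-1}$. Thus, modulo $p^{2d-1}$, the sum is a combination of the
elements in Lemma~\ref{lem:independent}.

By Proposition~\ref{prop:gap}, the same sum is congruent to
$P(\theta_1+\theta_2)(\om\otimes\om^*)$. We compare coefficients and write
$t_1=\theta_1$, $t_2=-\theta_2$. This gives the polynomial congruences
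\begin{align}
\sum_{j=0}^{p-1}B^{-j}P_j(t_1)P_j(t_2)&\equiv\chi\,P(t_1-t_2)
\pmod{p^{2d-1}},\label{eq:shift}\\
\sum_{j=0}^{p-1}B^{-j}R_j(t_1)P_j(t_2)&\equiv0\pmod{p^{2d-1}}.
\label{eq:cross}
\end{align}
Now square \eqref{eq:lucas}, multiply by $B^{-j}$, and sum over $j$. Using
\eqref{eq:shift} and \eqref{eq:cross} at $t_1=t_2=n$, we find
\[
\kappa^{-2n}\sum_{j=0}^{p-1}B^{-j}w_{pn+j}^2\equiv\chi\,P(0)\,w_n^2
\pmod{p^{2d-1}}.
\]
Since $\kappa^{-2n}B^{-n}=B^{-pn}$, this is \eqref{eq:block1}.

Let $d=3$. We have $s^{\mp j}\theta=(\theta\pm j)s^{\mp j}$ and
$\psi\theta=p\theta\psi$, so the same computation gives
\[
\psi(\Xi')=\chi\sum_{j=0}^{p-1}B^{-j}
\bigl(p\theta_1-p\theta_2+2j+1\bigr)(K_j\otimes\iota K_j).
\]
We compare this modulo $p^4$ with the second part of
Proposition~\ref{prop:gap}. Writing $e_j=pt_1+pt_2+2j+1$, we obtain from
Lemma~\ref{lem:independent} that
\begin{align*}
\sum_{j=0}^{p-1}B^{-j}e_jP_j(t_1)P_j(t_2)
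&\equiv\chi\,p\,\widetilde P(t_1-t_2)\,(t_1+t_2+1)\pmod{p^4},\\
\sum_{j=0}^{p-1}B^{-j}e_jR_j(t_1)P_j(t_2)&\equiv0\pmod{p^4}.
\end{align*}
At $t_1=t_2=n$, these congruences and \eqref{eq:lucas} give
\eqref{eq:block2}. The sign was identified in
Proposition~\ref{prop:lucas}, so Theorem~\ref{thm:main} is proved.

For the triple $(-17,-6,72)$ we have $C=1$ and $v_n=A_n$. All terms of
$A_{p-1}$ with $k\geq1$ are divisible by $p$, so $\chi'=1$. This gives
Theorem~\ref{thm:apery} for $p\geq7$. For $p=5$ both Fourier coefficients
equal $6$. From $A_0,\dots,A_4=1,5,73,1445,33001$ we find that the two sums
are
\[
1091159381=6+349171\cdot5^5,\qquad
9816236905=30+15705979\cdot5^4 .
\]
This proves Theorem~\ref{thm:apery}. \qed

\section{Concluding Remarks}

Congruence \eqref{eq:shift} says that a two-parameter deformation of the
truncated sum is unchanged when both parameters are shifted together. The
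normalized common-shift invariance in \cite{LTYZ,Bao} is a statement of the
same kind. There it comes from expansions of the $p$-adic gamma function.
Here it comes from the Hodge gap and the two singular points of $L$, and no
summation or transformation formula is needed.

Two natural extensions are not proved here. First, the conjectures of
\cite{RRV} suggest that at an ordinary prime the quotients of consecutive
truncations at $p^r$ approach the unit root, up to sign, to order
$p^{(2d-1)r}$. Our comparison does not reach this, because
Lemma~\ref{lem:independent} covers only total order $2d-2$. Second,
Proposition~\ref{prop:gap} uses that the two factors belong to the same
family, so it does not apply to products of two different sequences. Some
such products appear to satisfy supercongruences nonetheless. For instance,
with $u_n$ the Franel numbers,
\[
\sum_{n=0}^{p-1}\binom{2n}n^2\frac{u_n}{(-16)^n}
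\equiv a_p(\eta_2^4\eta_4^4)\pmod{p^3}
\]
holds for $p=5$ and $p=7$. We have not checked it further.

\end{document}
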